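# Sharp Khovanov width obstructions to exceptional surgeries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watson showed that a strongly invertible knot with a generic quotient tangle has no finite surgery if the branch sets of all its integral surgeries have Khovanov width greater than 2. We lower this threshold to its optimal value 1, without genericity, and extend the conclusion to all non-zero surgeries with virtually solvable fundamental group. In particular, one branch set of width greater than 2 suffices. For hyperbolic knots, Watson's original width hypothesis also excludes every non-integral Seifert fibred surgery. Finally, a link whose double branched cover has virtually solvable fundamental group has width at most 3, and this bound is sharp.

## 1. Introduction

Let Kh denote reduced Khovanov homology over $\mathbb F=\mathbb Z/2$. We grade it by the homological degree $h$ and by $\delta=j/2-h$, where $j$ is the quantum degree. The *width* of a link is $w(L)=\delta_{\max}-\delta_{\min}+1$. A link is *thin* if $w(L)=1$, and then $\dim \mathrm{Kh}(L)=\det L$. Otherwise it is *thick*. Quasi-alternating links are thin [MO]. We write $\Sigma(L)$ for the double branched cover.

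A strong inversion on a knot $K\subset S^3$ has a quotient tangle. Its rational closures $\tau(r)$ satisfy $\Sigma(\tau(r))=S^3_r(K)$, and $\tau(\infty)$ is the unknot. Put
$$w_{\min}=\min_{n\in\mathbb Z}w(\tau(n)).$$
Slopes $r=p/q\in\mathbb Q$ are in lowest terms, with $q>0$. A surgery is *finite* if its fundamental group is finite.

### Previous results

Watson [W1, Theorems 6.3, 6.5, 6.6] proved the following.

* If $\pi_1\Sigma(L)$ is finite, then $w(L)\le2$.
* If the quotient tangle is "generic" and $w_{\min}>1$, then $K$ has no non-trivial lens space surgery.
* If the tangle is generic and $w_{\min}>2$, then $K$ has no non-trivial finite surgery.

Kotelskiy, Watson and Zibrowius later determined the structure of the Khovanov invariant of these tangles [KWZ1, KWZ2, KWZ3, KLMWZ]. Their work allows genericity to be dropped, as we explain in Proposition 2.1(1). Kegel and Teragaito [KT] also observe that thickness at two consecutive integers implies thickness between them. Quasi-alternating surgeries are known for particular families, including Berge knots and most census L-space knots [W1, W2, BKM2]. On the other hand, there are strongly invertible L-space knots with $w_{\min}>1$ [BKM1, KT].

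To my knowledge, the threshold $w_{\min}>2$ for finite surgeries has not been improved.

### New results

**Theorem A.** *Let $K$ be a strongly invertible knot with $w_{\min}>1$. This hypothesis holds whenever $w(\tau(r_0))>2$ for a single slope $r_0$. Then $\pi_1S^3_r(K)$ is not virtually solvable for any $r\in\mathbb Q\setminus\{0\}$. In particular, $K$ has no non-trivial finite surgery.*

This follows from a classification that works slope by slope and assumes no symmetry. Negative slopes are covered by mirroring.

**Theorem B.** *Let $K$ be any knot in $S^3$, let $r>0$, and suppose that $\pi_1S^3_r(K)$ is virtually solvable. Let $L$ be a link with $\Sigma(L)\cong S^3_r(K)$. Then $L$ is quasi-alternating, hence thin, unless $(K,r)$ is one of*
$$(T_{2,3},r)\text{ with }r\in\{1,2,3,\tfrac72\},\qquad (T_{2,5},7),\qquad (T_{2,2n+1},4n)\text{ with }n\ge1.$$
*In each of these cases $w(L)=2$.*

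Watson's original hypothesis gives a further conclusion.

**Theorem C.** *Let $K$ be strongly invertible and hyperbolic. If $r\in\mathbb Q\setminus\mathbb Z$ and $S^3_r(K)$ is Seifert fibred, then $\tau(r)$ is a Montesinos link and $w(\tau(r))\le2$. Hence $w_{\min}>2$ excludes all non-integral Seifert fibred surgeries.*

Finally, we extend Watson's width bound. Let $P(b,a)$ be the prism manifold with Seifert invariants $(-1;(2,1),(2,1),(b,a))$. It has $|H_1|=4|a|$.

**Theorem D.**

1. *If $\pi_1\Sigma(L)$ is virtually solvable, then $w(L)\le3$.*
2. *If $\pi_1\Sigma(L)$ is finite, then $L$ is quasi-alternating unless, up to orientation, $\Sigma(L)$ is $S^3_r(T_{2,3})$ with $r\in\{1,2,3,\frac72\}$, or $P(b,a)$ with $b\ge2a>0$. In these cases $w(L)=2$.*

**Sharpness.** The threshold in Theorem A cannot be lowered, since $w_{\min}\ge1$ always. For the figure-eight knot, $w_{\min}=2$ and $w(\tau(0))=w(\tau(-1))=3$ [W1, §7.1]. Its $0$-surgery is a Sol manifold and its $(-1)$-surgery is Seifert fibred. So Theorem A must exclude $r=0$, the first assertion of Theorem C must exclude integers, and the bound in Theorem D(1) is attained. The knots of [KT] have $w_{\min}>1$ and a Seifert fibred L-space surgery, so Theorem A does not extend to such surgeries.

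**Comparison with Heegaard Floer homology.** If $w_{\min}=1$, then $K$ has a non-trivial L-space surgery [W1, Proposition 4.2]. The converse fails by [BKM1, KT]. Thus, for strongly invertible knots, Theorem A is strictly stronger than the obstruction that a knot with a finite surgery must have an L-space surgery.

The proof of Theorem B uses published results on finite surgeries, which are stated in §6. The main new tool for Theorem C is Proposition 2.1(3).

## 2. Rational closures

Let $Q_r$ be the rational tangle of slope $r$. Kotelskiy, Watson and Zibrowius rewrite Bar-Natan's complex of a four-ended tangle $T$ as a bigraded complex $\mathcal D(T)$ over a quiver algebra. They also define a mapping cone $\mathcal D_1(T)$. For a complex $X$ over this algebra, put
$$X(r)=H_*\mathrm{Mor}(\mathcal D(Q_r),X),$$
and let $E_m=\mathcal D_1(Q_m)$. We use two of their results for the quotient tangle $T$.

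* **Pairing** [KWZ1, Theorems 1.5 and 1.9]. We have $\mathrm{Kh}(\tau(r))\cong\mathcal D_1(T)(r)$ as relatively bigraded spaces.
* **Structure** ([KWZ2]; see also [KWZ3, §3] and [KLMWZ, §4]). Up to a grading shift, $\mathcal D_1(T)\simeq E_\ell\oplus S$, where $\ell\in\mathbb Z$ and $S$ is a sum of special curves of slope $\infty$. Counting intersections gives $S(\infty)=0$ and $\dim S(p/q)=kq$ for a constant $k$. For the right-handed trefoil, $k=\ell=4$ [KWZ3, §2].

For $m\in\mathbb Z$, the space $E_m(p/q)$ is the homology of a two-bridge link of determinant $|p-qm|$. If $p/q\ne m$, it is therefore thin of that dimension. Also $E_m(\infty)=\mathbb F$. The space $E_m(m)$ is the homology of the two-component unlink, which is $\mathbb F^2$ on two adjacent diagonals.

Call a bidegree $(h,\delta)$ *isolated* in a bigraded space if the space is non-zero there and zero at both $(h\pm1,\delta)$.

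**Proposition 2.1.**

1. *The function $w(\tau(r))$ is constant on $r<\ell$ and on $r>\ell$, and $w(\tau(r))\le w(\tau(\ell))\le w(\tau(r))+1$. Hence $w_{\min}\le w(\tau(r))\le w_{\min}+1$ for all $r\in\mathbb Q$.*
2. *If $p/q\neq\ell$, then $\dim\mathrm{Kh}(\tau(p/q))=kq+|p-q\ell|$.*
3. *If $r\in\mathbb Q\setminus\mathbb Z$, then all isolated bidegrees of $\mathrm{Kh}(\tau(r))$ lie on one diagonal.*

*Proof.* Part (2) is immediate.

Three pairwise Farey neighbours $r,r',r''$ form a skein triple. They give an exact triangle on $X(r),X(r'),X(r'')$, whose maps are homogeneous with degrees independent of $X$. If the dimensions are $d,d',d''$, the map between the first two terms has rank $(d+d'-d'')/2$.

Every $r\in\mathbb Q$ is the mediant of its two Farey parents $r',r''$. For an integer $n$ we take the parents to be $n-1$ and $\infty$. The dimensions for $X=S$ add, so
$$S(r)\cong S(r')\oplus S(r'')\tag{2.1}$$
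with a bigrading shift on each summand.

(1) Fix an integer $N<\ell-1$ and consider the slopes $r\ge N+1$. Shift $\mathcal D(Q_r)$ so that $E_N(r)$ lies in $\delta=0$. The dimensions for $E_N$ add. Hence the map between a slope and a finite parent in this range is non-zero for $X=E_N$. It therefore preserves $\delta$ for every $X$. By (2.1), $S(p/q)\cong S(\ell)^{\oplus q}$ as $\delta$-graded spaces.

Let $r',r''$ be finite Farey neighbours lying strictly on the same side of $\ell$, with mediant $r$. The dimensions for $E_\ell$ add, and $E_\ell(r)$ is thin. So $E_\ell(r')$ and $E_\ell(r'')$ lie on the same diagonal. The Farey graphs on $(\ell,\infty)$ and $[N+1,\ell)$ are connected. Thus $E_\ell(r)$ lies on one diagonal $\delta_+$ for $r>\ell$, and on one diagonal $\delta_-$ for $r<\ell$.

At the slopes $\ell\pm1,\ell,\infty$ the dimensions for $E_\ell$ are $1,2,1$. So the map between $E_\ell(\ell\pm1)$ and $E_\ell(\ell)$ is non-zero. Hence $\delta_\pm$ belongs to the pair $I$ of adjacent diagonals supporting $E_\ell(\ell)$.

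Let $J$ be the $\delta$-support of $S(\ell)$. The support of $\mathrm{Kh}(\tau(r))$ is $J\cup\{\delta_-\}$, $J\cup I$ or $J\cup\{\delta_+\}$, according as $r<\ell$, $r=\ell$ or $r>\ell$. Since $N$ can be arbitrarily negative, (1) follows.

(3) As $E_\ell(r)$ is thin, it suffices to show that $S(r)$ has no isolated bidegree.

First let $r=n\pm1/m$ with $m\ge2$. Apply the standard simplification of the complex of $m$ half twists [Kh, §6.2]. It expresses $\mathcal D(Q_r)$ as an iterated cone of one copy of $\mathcal D(Q_\infty)$ and $m$ copies of $\mathcal D(Q_n)$. Successive copies of $\mathcal D(Q_n)$ differ by the shift $(h,j)=(1,2)$, which preserves $\delta$.

Since $S(\infty)=0$, the resulting spectral sequence for $S(r)$ starts with $m$ copies of $S(n)$. It degenerates, because $\dim S(r)=mk$. So $S(r)$ is a sum of $m\ge2$ copies of one space, with consecutive $h$-shifts and equal $\delta$-shifts. Such a sum has no isolated bidegree.

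Every other non-integer has two non-integer parents. The claim follows from (2.1) by induction on the denominator. ∎

## 3. Braids containing a full twist

Let $\Delta_n^2$ be the full twist on $n$ strands. The next proof uses the method of Stošić's stability theorem for torus links [St].

**Proposition 3.1.** *Let $L$ be the closure of $\Delta_n^2\gamma$, with $\gamma$ a positive braid word. Assume that $n\ge4$, or that $n=3$ and $\gamma$ contains both generators. Then $\mathrm{Kh}(L)$ has isolated bidegrees on two different diagonals. Consequently, neither $L$ nor its mirror is $\tau(r)$ for a non-integral slope $r$.*

*Proof.* Positive braid closures have no homology in degrees $h<0$. It is therefore enough to prove:

$(*)$ There are $\delta_0\ne\delta_1$ such that Kh is non-zero at $(0,\delta_0)$ and $(4,\delta_1)$, and zero at $(1,\delta_0)$, $(3,\delta_1)$ and $(5,\delta_1)$.

The knot $T_{3,4}$ is the closure of $\Delta_3^2\sigma_1\sigma_2$. It satisfies $(*)$, since its homology has five generators, at
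$$(h,\delta)=(0,3),\ (2,3),\ (3,3),\ (4,2),\ (5,3).$$

For a diagram $D$, let $H^i(D)=\mathrm{Kh}^{i-n_-(D)}(D)$ be the homology in degree $i$ of the cube of resolutions. Here $n_-$ counts negative crossings for any orientation. If Reidemeister moves lower $n_-$ by $c$, then $H^i(D)=0$ for $i<c$.

We identify words with their closures and write $e_s$ for the cap–cup smoothing of $\sigma_s$. For a positive word $\beta$ there is an exact sequence
$$H^{i-1}(\beta e_s)\to H^i(\beta\sigma_s)\to H^i(\beta)\to H^i(\beta e_s),\tag{3.1}$$
whose middle map shifts $\delta$ by a constant. Suppose that
$$H^i(\beta e_s)=0\quad\text{for }i<5.\tag{3.2}$$
Then the middle map is bijective for $i\le4$ and injective for $i=5$. So $(*)$ passes from $\beta$ to $\beta\sigma_s$.

Braid relations move the central element $\Delta_n^2$ next to $e_s$ without changing $n_-$. Now pull the cap of $e_s$ through the full twist. This removes two negative kinks and performs $2(n-2)$ second Reidemeister moves. Hence
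$$\Delta_n^2\gamma e_s\ \text{ simplifies to }\ \gamma e_s,\quad\text{lowering }n_-\text{ by }2n-2.\tag{3.3}$$

*The case $n=3$.* After a cyclic permutation, $\gamma$ begins with $\sigma_1\sigma_2$. Let $\beta=\Delta_3^2\sigma_1\sigma_2\gamma'$ with $\gamma'$ positive. After applying (3.3) to $\beta e_s$, the cyclic word contains $e_1\sigma_1$ or $e_2\sigma_1\sigma_2$. The first is a negative kink, and the second admits a second Reidemeister move. Either lowers $n_-$ once more, so (3.2) holds. Induction on the length of $\gamma'$, starting from $T_{3,4}$, proves $(*)$.

*The case $n\ge4$.* We use induction on $n$. Write $\Delta_n^2=\beta\sigma_{n-1}$, where
$$\beta=\Delta_{n-1}^2\,\sigma_{n-1}\,(\sigma_{n-2}\cdots\sigma_1)(\sigma_1\cdots\sigma_{n-2}).$$
This braid destabilises to $\Delta_{n-1}^2(\sigma_{n-2}\cdots\sigma_1)(\sigma_1\cdots\sigma_{n-2})$, which satisfies $(*)$ by induction.

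The diagram $\Delta_n^2e_{n-1}$ is $\beta e_{n-1}$ with one extra negative kink. By (3.3), $H^i(\beta e_{n-1})=0$ for $i<2n-3$. Since $2n-3\ge5$, the closure of $\Delta_n^2$ satisfies $(*)$. We now append the letters of $\gamma$ one at a time, and (3.3) gives (3.2) at each step.

The last assertion follows from Proposition 2.1(3). ∎

**Remark 3.2.** By (3.1) and (3.3), $\mathrm{Kh}^i(T_{3,4})$ injects into $\mathrm{Kh}^i(T_{3,3})$ for $i\le4$, with a constant $\delta$-shift. So $T_{3,3}$ is thick.

## 4. Width bounds from Tait graphs

Let $G=(V,E)$ be the connected Tait graph of a shaded link diagram. A state is a subset $A\subset E$, consisting of the crossings smoothed so as to join shaded regions. Call an edge *positive* if this smoothing is the $0$-smoothing, and *negative* otherwise. Subscripts $\pm$ denote the positive and negative edges of a set. Put $\epsilon(e)=0$ for positive $e$ and $\epsilon(e)=1$ for negative $e$.

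Consider a generator of the reduced complex in the state $A$. Let $\lambda$ be the number of unmarked circles labelled $1$ minus the number labelled $x$. Define
$$\nu=\tfrac12\big(|A_-|-|A_+|+|V|-1-\lambda\big).$$
The definitions of $h$ and $j$ give
$$\delta=-\nu+\tfrac12\big(|V|-1-|E_+|+n_+\big),\tag{4.1}$$
where $n_+$ counts positive crossings. The differential raises $\nu$ by one. Let $\operatorname{supp}G$ be the set of $\nu$-degrees in which the homology is non-zero.

Part (c) below is the spanning tree bound of Champanerkar–Kofman and Wehrli [CK, We]. We include the proof to fix the normalisation.

**Lemma 4.1.**

(a) *Deleting a loop preserves the support. So does deleting two edges of opposite sign that bound a bigon, provided the graph stays connected. For a bridge $e$, we have $\operatorname{supp}G=\operatorname{supp}(G/e)+\epsilon(e)$.*

(b) *If $e$ is neither a loop nor a bridge, then $\operatorname{supp}G\subset\operatorname{supp}(G-e)\cup(\operatorname{supp}(G/e)+\epsilon(e))$.*

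(c) *Each element of $\operatorname{supp}G$ is the number of negative edges in some spanning tree.*

*Proof.* The operations in (a) remove a nugatory crossing or perform a second Reidemeister move, so they preserve Kh. The crossing of a loop has the sign of its edge, and the crossing of a bridge has the opposite sign. A second Reidemeister move removes one crossing of each sign. Now (a) follows from (4.1).

For (b), split the states according to whether they contain $e$. The complex of $G$ is then an extension of the complexes of $G-e$ and $G/e$, in some order, with the latter shifted by $\epsilon(e)$.

Part (c) follows by induction on the number of edges. ∎

We need three families of links.

* A *Montesinos link* is a numerator closure $M(e;t_1,\dots,t_s)=N(Q_e+Q_{t_1}+\dots+Q_{t_s})$, with $e\in\mathbb Z$ and $t_i\in\mathbb Q$. We include two-bridge links.
* The *ring tangle* consists of two parallel arcs encircled by an unknotted circle. As a pair, it is homeomorphic to $Q_{1/2}+Q_{-1/2}$, and hence to $R=Q_{1/2}+Q_{1/2}$. Its double branched cover is the twisted $I$-bundle over the Klein bottle. A *double ring link* is a union of two ring tangles, with any gluing.
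* A *Hopf cable* is obtained from the Hopf link by replacing each component with the boundary of an annulus or Möbius band having that component as its core.

**Proposition 4.2.**

(a) *Montesinos links have width at most 2.*

(b) *Double ring links have width at most 3.*

(c) *Hopf cables have width at most 3.*

(d) *$M(-1;\frac12,\frac12,t)$ has width exactly 2 for $0\le t\le\frac12$.*

Part (a) is well known.

*Proof.* Shade the top and bottom regions of each tangle. Horizontal and vertical sums then correspond to parallel and series composition of graphs. Since width is invariant under mirroring, we may take $Q_1$ to be a positive edge.

Let $u$ and $v$ add a positive edge in parallel and in series, respectively. They act on slopes by
$$u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad v=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
Every $Q_t$ with $t>0$ is obtained from $Q_1$ by a positive word in $u,v$.

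(a) Adjust $e$ so that all $t_i>0$. The negative edges are then mutually parallel, so a spanning tree contains at most one of them. Apply Lemma 4.1(c).

(b) The mapping class group of the four-punctured sphere is an extension of $PSL_2(\mathbb Z)=\langle u,v\rangle$ by the Klein four-group of $\pi$-rotations. These rotations preserve $R$, and the ring tangle is amphichiral. So a double ring link has the form $N(R+gR)$ with $g\in PSL_2(\mathbb Z)$.

We claim that $g=u^a\omega u^b$, with $a,b\in\mathbb Z$ and $\omega$ a positive word. If the lower left entry of $g$ is zero, then $g$ is a power of $u$. Otherwise take that entry positive, and multiply on both sides by powers of $u$ to make the diagonal entries positive. The determinant forces the fourth entry to be non-negative. A non-negative matrix in $SL_2(\mathbb Z)$ is a positive word in $u,v$, which proves the claim.

The negative edges of the resulting graph lie in at most two parallel classes, coming from $u^a$ and $u^b$. Thus the support lies in $\{0,1,2\}$.

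(c) Double each strand of the two-crossing Hopf diagram. Shade its four original faces $f_1,\dots,f_4$, numbered cyclically, and the two small squares $x,y$ at the original crossings. Insert the twists of the two bands between $f_1,f_2$ and between $f_2,f_3$. The Tait graph $G(m,n)$ has:

* edges $xf_i$ and $yf_i$, positive for odd $i$ and negative for even $i$;
* $|m|$ parallel edges $f_1f_2$, with the sign of $m$;
* $|n|$ parallel edges $f_2f_3$, with the sign of $n$.

Mirroring the link replaces $(m,n)$ by $(-m,-n)$. So we may assume that $m,n\ge0$ or that $m>0>n$.

If $m,n\ge0$, the negative edges form a 4-cycle, and every edge at $f_4$ is negative. Hence the support lies in $\{1,2,3\}$.

If $m>0>n$, let $e$ be an edge $f_2f_3$. Deleting it gives $G(m,n+1)$. In $G(m,n)/e$, delete the loops, and then the cancelling pairs $xf_2,xf_3$ and $yf_2,yf_3$. What remains is the cycle $xf_1yf_4$, with one more vertex attached to $f_1$ by $m$ positive edges. Its spanning trees have one or two negative edges. Lemma 4.1 gives
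$$\operatorname{supp}G(m,n)\subset\operatorname{supp}G(m,n+1)\cup\{2,3\}.$$
By induction on $|n|$, the support again lies in $\{1,2,3\}$.

(d) We adapt the argument of [W1, Proposition 5.1]. For $t=0$ the link is the two-component unlink. For $t=\frac12$ it is $T_{3,3}$, up to mirroring. Both are thick.

For $0<t<\frac12$, write $Q_t=\omega Q_1$ with $\omega$ a positive word. Deleting and contracting the initial edge $Q_1$ replaces $t$ by its Farey parents $\omega(0)$ and $\omega(\infty)$. These lie in $[0,\frac12]$, so both resolutions are thick by induction on the denominator.

All three graphs have just one negative edge, so their supports lie in $\{0,1\}$. Write $A,B$ for the $\nu$-graded homologies of the two resolutions, in the appropriate order, and $C$ for that of the link. The exact sequence is
$$0\to A^0\to C^0\to B^0\to A^1\to C^1\to B^1\to0.$$
Since $A^0$ and $B^1$ are non-zero, so are $C^0$ and $C^1$. ∎

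## 5. The geometry of branch sets

A *Seifert link* is a union of fibres of a Seifert fibration of $S^3$. Let $\mathcal O(L)$ be the orbifold $S^3$ with singular set $L$ of order 2. We use the following standard facts.

**(G1)** A closed orientable 3-manifold with virtually solvable fundamental group is spherical, Euclidean, Nil or Sol, or is $S^1\times S^2$ or $\mathbb{RP}^3\#\mathbb{RP}^3$ [AFW, §1.11].

**(G2)** If $\pi_1\Sigma(L)$ is finite, then $\Sigma(L)$ determines $L$. The link is two-bridge, or a Montesinos link with denominators $(2,2,b)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. This is due to Hodgson–Rubinstein, Montesinos and Boileau–Otal; see [W1, §§6.1–6.2].

**(G3)** A finite group acting smoothly on a closed aspherical Seifert manifold, or on a closed Sol manifold, preserves a geometric structure [MS].

**(G4)** Suppose that $\mathcal O(L)$ is Seifert fibred over a 2-orbifold $B$. If $B$ has no mirror boundary, then the fibration is a Seifert fibration of $S^3$ and $L$ is a union of fibres. Otherwise $B$ is a disc with mirror boundary, corners of orders $\alpha_1,\dots,\alpha_s$, and $g\ge0$ cone points of order 2. In that case $L$ is the numerator closure of a sum of an integral tangle, rational tangles with denominators $\alpha_i$, and $g$ ring tangles [BS, D].

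If $\Sigma(L)$ is an aspherical Seifert manifold, then (G4) applies. Indeed, by (G3) the covering involution is an isometry, and in the non-Euclidean cases isometries preserve the fibration. In the Euclidean case, the point group of $\mathcal O(L)$ contains the holonomy of $\Sigma(L)$ with index at most two. That holonomy is cyclic or $(\mathbb Z/2)^2$, so the point group is cyclic or dihedral. It therefore preserves a rotation axis. This axis is a lattice direction and gives the fibration.

**Proposition 5.1.** *If $\pi_1\Sigma(L)$ is virtually solvable, then $L$ is a Montesinos link, a connected sum of two Hopf links, a double ring link, or a Hopf cable.*

*Proof.* We go through (G1). The spherical case is (G2).

*The reducible cases.* By the equivariant sphere theorem, $L$ is split or composite. Applying (G2) to its pieces shows that it is the two-component unlink or a sum of two Hopf links.

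*The Euclidean and Nil cases.* Apply (G4). Here $\chi(B)=0$. If $B$ has mirror boundary, this means
$$g+\sum_i(1-1/\alpha_i)=2.$$
If $g=0$, then $L$ is Montesinos. Otherwise $g=1$ with corners $(2,2)$, or $g=2$ with no corners. Both give double ring links.

Suppose that $B$ has no mirror boundary. Let $a,b$ be the coprime multiplicities of the two core fibres of $S^3$. Their orders in $B$ belong to $\{a,2a\}$ and $\{b,2b\}$, and all other cone points have order 2. This excludes the bases $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$.

So $B=S^2(2,2,2,2)$. Then $L$ consists of four Hopf fibres, or of three regular fibres of the $(1,2)$ fibration. In the first case, move two fibres close to each core. In the second, move one close to the exceptional core and two close to the other core. Both links are Hopf cables.

*The Sol case.* Isometries of Sol preserve its foliation by Euclidean planes. By (G3), $\mathcal O(L)$ therefore fibres over a 1-orbifold. The base is an interval, because $S^3$ is simply connected. The regular fibre $F$ is a torus or $S^2(2,2,2,2)$. It splits $\mathcal O(L)$ into two pieces of the form
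$$(F\times[-1,1])/\big((z,t)\sim(\iota z,-t)\big),$$
with $\iota$ an orientation-reversing involution of $F$. This involution has fixed points, since $S^3$ contains no closed non-orientable surface.

If $F$ is a torus, then $F/\iota$ is an annulus or a Möbius band. Each piece is a solid torus neighbourhood of this band, and its singular set is the boundary of the band. The two solid tori form a Heegaard splitting of $S^3$, so $L$ is a Hopf cable.

If $F=S^2(2,2,2,2)$, then $\iota$ is a reflection. It fixes no cone point, since the singular set has no vertices. Each piece is therefore a ring tangle. ∎

**Proof of Theorem D(1).** A sum of two Hopf links is alternating, hence thin. The other cases of Proposition 5.1 are covered by Proposition 4.2. ∎

**Proof of Theorem D(2).** Two-bridge links of non-zero determinant are quasi-alternating. For three tangles we use the classification of quasi-alternating Montesinos links [CO, I]. It says that a Montesinos link with three non-integral tangles is quasi-alternating unless, up to mirroring, it is
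$$M(-1;t_1,t_2,t_3)\quad\text{with }0<t_i<1\text{ and }t_i+t_j\le1\text{ for all }i\ne j.$$

If one denominator is 2, say $t_1=\frac12$, this forces $t_2,t_3\le\frac12$. For denominators $(2,2,b)$, or $(2,3,c)$ with $3\le c\le6$, the only possibilities are
$$M(-1;\tfrac12,\tfrac12,\tfrac ab),\qquad b\ge2a>0,\tag{5.1}$$
$$M(-1;\tfrac12,\tfrac13,t),\qquad t=\tfrac13,\ \tfrac14,\ \tfrac15,\ \tfrac25,\ \tfrac16.\tag{5.2}$$

The links (5.1) have covers $\pm P(b,a)$. They have width 2 by Proposition 4.2(d).

The links (5.2) have determinants $3,2,1,7,0$, respectively. The last therefore has infinite $\pi_1\Sigma(L)$. The trefoil surgeries with $p/q=3,2,1,\frac72$ are finite. By Proposition 2.1(2), their branch sets have homology of dimension $8q-p>p$, so they are thick. They are therefore not quasi-alternating. Comparing determinants shows that they are the first four links in (5.2), up to mirroring. Their width is 2 by Proposition 4.2(a). ∎

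## 6. Proofs of Theorems A and B

We use the following results on Dehn surgery.

**(S1)** For $2\le m<n$ coprime and $p/q\ne mn$, the manifold $S^3_{p/q}(T_{m,n})$ is Seifert fibred over $S^2(m,n,|mnq-p|)$ [M].

**(S2)** A satellite knot with a non-trivial finite surgery is a cable of a torus knot. The resulting manifold is a non-integral surgery, of the same sign, on that torus knot [BZ, Corollary 1.4], [BH, Theorem 7].

**(S3)** A surgery on a hyperbolic knot that contains a Klein bottle is integral [GL, Theorem 1.3].

**(S4)** If a non-trivial $p/q$-surgery on a non-torus knot is finite, then $|p|>9$ [NZ2].

**(S5)** If $P(b,a)$ is a positive integral surgery on a hyperbolic knot, then $b\le2|a|-3$ [BNOV, Theorem 1.1 and Remark 2.2]. This combines the proof of Doig's conjecture $b\le2|a|+1$ in [BHMNOV, BNOV] with [NZ1, Theorem 1.6].

**Proof of Theorem B.** Put $Y=S^3_{p/q}(K)=\Sigma(L)$. The group $H_1(Y)$ is finite cyclic. As $\dim H_1(Y;\mathbb F)$ is one less than the number of components of $L$, the link has at most two components. This excludes sums of two Hopf links and double ring links.

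Nor is $L$ a Hopf cable. Every curve on the torus separating the two cables has even total linking number with $L$, so this torus lifts to two tori. Both sides have connected preimage. Each lifted torus is therefore non-separating, which would give $b_1(Y)>0$.

By Proposition 5.1, $L$ is a Montesinos link. Suppose that it is not quasi-alternating. Then it has at least three non-integral tangles.

The fundamental group of the base orbifold of $Y$ is a quotient of $\pi_1Y$. It is thus virtually solvable, with cyclic abelianisation. So the base is spherical or Euclidean, and it is not $(2,2,2,2)$, $(2,4,4)$ or $(3,3,3)$. Hence, up to mirroring, $L$ is one of the links (5.1) or (5.2). Since $\det L=p\ne0$, the case $t=\frac16$ does not occur. Thus $\pi_1Y$ is finite and non-cyclic.

By (S1), a positive surgery on a negative torus knot has a third cone point of order at least 7, and is not finite. So all torus knots below are positive.

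*Case (5.2).* Here $p\in\{1,2,3,7\}$. By (S4), $K$ is a torus knot $T_{m,n}$. Finiteness requires $|mnq-p|\le5$, so $mnq\le12$. The possibilities are as follows.

* For $T_{2,3}$ with $q=1$, we get $p=1,2,3$. The value $p=7$ gives a lens space.
* For $T_{2,3}$ with $q=2$, we get $p=7$.
* For $T_{2,5}$ with $q=1$, we get $p=7$.
* For $T_{3,4}$ with $q=1$, we would need $p=7$. The base is then $(3,4,5)$, which is not spherical.

*Case (5.1).* Here $Y=P(b,\pm a)$ with $p=4a$ and $b\ge2a$. The manifold $Y$ contains a Klein bottle. By (S3) and (S5), $K$ is not hyperbolic.

If $K$ is a torus knot, then (S1) gives $K=T_{2,b}$ and $4a=2bq\pm2$, with $b\ge3$ odd. The inequality $b\ge2a=bq\pm1$ forces $q=1$ and the minus sign. Writing $b=2n+1$, we get $r=4n$. In particular, $Y$ is not a positive non-integral surgery on a torus knot. So (S2) excludes satellite knots.

Conversely, each listed surgery has $w(L)=2$ by Theorem D(2). Indeed, (S1) shows that $S^3_{4n}(T_{2,2n+1})=\pm P(2n+1,n)$. Also $S^3_7(T_{2,5})=\pm S^3_{7/2}(T_{2,3})$, because a Seifert manifold over $S^2(2,3,5)$ is determined up to orientation by $|H_1|$. ∎

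**Proof of Theorem A.** If some $w(\tau(r_0))>2$, then $w_{\min}>1$ by Proposition 2.1(1).

Suppose that $r\ne0$ and that $\pi_1S^3_r(K)$ is virtually solvable. By Theorem B and mirroring, either $\tau(r)$ is thin or $K$ is a torus knot. In the first case, $w_{\min}=1$ by Proposition 2.1(1). In the second, $K$ has an integral lens space surgery. Its branch set is a non-split two-bridge link, so again $w_{\min}=1$. ∎

**Remark.** Watson's invariant $\varkappa$ [W3] is the space $S(0)$ of §2 [KWZ3, §3]. Up to a shift, it is a summand of every $\mathrm{Kh}(\tau(n))$. Theorem A thus shows that $\varkappa$ is thin for every non-trivial strongly invertible knot with a non-trivial finite surgery. Watson conjectured this for all strongly invertible L-space knots, and that is false in general [BKM1, KT].

## 7. Proof of Theorem C

**Lemma 7.1.** *A Seifert link with at most two components is a Montesinos link or, up to mirroring, a braid closure as in Proposition 3.1.*

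*Proof.* Up to mirroring, the link is a torus link with at most two components, or a torus knot together with one core of the Heegaard splitting.

Consider $T_{m,n}$ with $m\le n$ and $\gcd(m,n)\le2$. If $m\le2$, it is two-bridge. If $m\ge3$, then $n>m$, and it is the closure of $\Delta_m^2(\sigma_1\cdots\sigma_{m-1})^{n-m}$. This has the required form.

Now consider $T_{a,b}$ together with a core, where $a\le b$ are coprime. If $a=1$, the link is two-bridge. If $a\ge2$, then $b>a$. The two choices of core give the closures of
$$\Delta_{a+1}^2(\sigma_1^2\sigma_2\cdots\sigma_a)^{b-a}\qquad\text{and}\qquad\Delta_{a+1}^2(\sigma_1\cdots\sigma_{a-1})^{b-a}.$$
The first rotates $a$ strands around a fixed central strand. The second is the $a$-braid $T_{a,b}$ together with its axis.

Both have the required form, except for the second when $a=2$. That link is $T_{2,b}$ with its braid axis, which is the $(-2,2,b)$ pretzel link. ∎

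**Proof of Theorem C.** Let $Y=S^3_r(K)$ be Seifert fibred, with $r\notin\mathbb Z$. As $H_1(Y)$ is finite cyclic, $Y$ is neither $S^1\times S^2$ nor $\mathbb{RP}^3\#\mathbb{RP}^3$, and $\tau(r)$ has at most two components. If $\pi_1Y$ is finite, then $\tau(r)$ is Montesinos by (G2).

Otherwise $Y$ is aspherical and (G4) applies. By (S3), $Y$ contains no Klein bottle, so no ring tangle occurs. Hence $\tau(r)$ is a Montesinos link or a Seifert link. In the second case, Lemma 7.1 and Proposition 3.1 show that it is again Montesinos.

Propositions 2.1(1) and 4.2(a) now give $w_{\min}\le w(\tau(r))\le2$. ∎
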